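\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage[margin=1.2in]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{defn}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{exmp}[thm]{Example}

\renewcommand{\a}{\alpha}
\renewcommand{\b}{\beta}
\newcommand{\w}{\omega}
\newcommand{\pt}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\D}{\mathfrak{D}}
\newcommand{\Nil}{\mathcal{N}}
\newcommand{\Pset}{\mathcal{P}}
\newcommand{\U}{\mathcal{U}}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Aut}{Aut}

\title{A Short Proof of the Box Theorem for Commuting Nilpotent Matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{15A27, 05A17, 15A21, 15A23}

\begin{document}

\begin{abstract}
Irving, Ko\v{s}ir and Mastnak identified the Jordan type of a generic nilpotent
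matrix commuting with a given nilpotent matrix as the descent set of a Burge
code, and deduced the Box Conjecture. We give a short, self-contained proof over
every infinite field. Its main step is to multiply two block triangular
$2\times2$ matrices in both orders. We also show that the formula persists over
large finite fields, but fails over the field with two elements.
\end{abstract}

\maketitle

\section{Introduction}

It is not known in general which pairs of Jordan types belong to commuting
nilpotent matrices, but the generic case is understood. Let $F$ be an infinite
field, and let $B$ be a nilpotent matrix over $F$ whose Jordan type is the
partition $P$. The nilpotent matrices that commute with $B$ form an irreducible
variety $\Nil_B$ \cite[Lem.~2.3]{Bas-2}. On a dense open subset of $\Nil_B$ they
therefore share one Jordan type, which is written $\D(P)$ after
Panyushev~\cite{Pan}.

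Ko\v{s}ir and Oblak \cite{KO} proved that $\D$ is idempotent. Oblak found the
largest part of $\D(P)$ \cite{Obl} and proposed a recursion for the others, which
was confirmed by Basili \cite{Bas-3} after partial results of Iarrobino and
Khatami \cite{IK}. The Box Conjecture of Iarrobino, Khatami, Van Steirteghem and
Zhao \cite[Conj.~4.11]{IKvSZ} concerns the fibres of $\D$. Irving, Ko\v{s}ir and
Mastnak \cite{IKM} derived it from a formula for $\D(P)$ in terms of the
\emph{Burge code} of $P$. This is a word in two letters $\a,\b$ that records what
happens when a certain operator $\pt$ is applied to $P$ repeatedly; both are
defined in Section~\ref{sec:burge}. Our purpose is to give a simpler proof of
their formula.

\begin{thm}[{\cite[Thm.~1]{IKM}}]\label{thm:main}
Let $F$ be an infinite field and let $P$ be a partition with Burge code
$\w_1\w_2\cdots$. The parts of $\D(P)$ are the positions $q$ such that
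$\w_q\w_{q+1}=\b\a$, each taken once.
\end{thm}

For example, $(4,3,2,2,1)$ has the code $\a\b\b\a\a\a\b\b\b\a$, and so
$\D(4,3,2,2,1)=(9,3)$. Listing the codes in which $\b\a$ occurs at given
positions yields the Box Theorem.

\begin{cor}[{\cite[Cor.~2]{IKM}}]\label{cor:box}
Let $Q=(q_1,\ldots,q_k)$ be a partition with $q_j-q_{j+1}\geq2$ for $j<k$. Then
$\D^{-1}(Q)$ is in bijection with the box of integer points $(i_1,\ldots,i_k)$
with $1\leq i_k\leq q_k$ and $1\leq i_j\leq q_j-q_{j+1}-1$ for $j<k$. The
partition at $(i_1,\ldots,i_k)$ has $i_1+\cdots+i_k$ parts, and its Burge code is
\begin{equation}\label{eq:code}
\a^{q_k-i_k}\b^{i_k}\;\a^{q_{k-1}-q_k-i_{k-1}}\b^{i_{k-1}}\cdots
\a^{q_1-q_2-i_1}\b^{i_1}\;\a .
\end{equation}
\end{cor}

The idea of the proof is as follows. Let $V$ and $W$ be $F[x]$-modules on which
$x$ is nilpotent of type $P$ and $\pt P$, respectively. Consider surjections
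$\pi:V\to W$ and injections $\iota:W\to V$ with nilpotent product. We show that
the maps $\iota\pi$ are dense among the nilpotent endomorphisms of $V$, and that
the maps $\pi\iota$ are dense among those of $W$. Since $(\iota\pi)^{j+1}$ and
$(\pi\iota)^j$ have equal rank, it follows that
\begin{equation}\label{eq:rank}
\rank A^j=|\pt^jP|\qquad\text{for generic }A\in\Nil_B\text{ and all }j\geq0,
\end{equation}
where $|\cdot|$ is the sum of the parts. Theorem~\ref{thm:main} is the second
difference of \eqref{eq:rank}.

The whole proof consists of Lemma~\ref{lem:count} and
\S\S\ref{sec:commutator}--\ref{sec:generic}. It assumes only basic linear algebra
and the Zariski topology. In \S\ref{sec:finite} we turn to finite fields. It is
asserted in \cite[\S3.5]{IKM} that the partition of Theorem~\ref{thm:main} occurs
in $\Nil_B$ over every field. We prove this when $F$ is large compared with $|P|$,
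and we show that it is false for $F=\mathbb F_2$ and $P=(4,3,2,2,1)$.

\subsection*{Related Work}

The closest work is \cite{IKM}, cited here in its arXiv version of March 2024 and
surveyed in \cite{Kos}. From it we take the statement, the use of Burge's
correspondence \cite{Bur}, and the plan of an induction from $P$ to $\pt P$. The
argument there shows that $B$ has type $\pt P$ on the image of a generic $A$, by
locating pivots in block Toeplitz matrices and reducing columns in the manner of
Shayman \cite{Sha}. To continue the induction one must also know that the
restriction of $A$ to its image again has the generic type, a point that we did
not find argued there. Our factorization gives both facts at once, with no
Toeplitz forms or pivots. A longer route to Theorem~\ref{thm:main} combines
Basili's theorem \cite{Bas-3} with the combinatorics of \cite[\S4]{IKM}; we use
neither.

The description of $\pt$ by almost rectangular pieces appears in
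\cite[\S2]{BIK}. Comparing the Jordan types of $\iota\pi$ and $\pi\iota$ is a
classical device, due to Flanders \cite{Fla} and applied to nilpotent orbits by
Kraft and Procesi \cite{KP}. Reversing a product of triangular factors is the
step of Rutishauser's LR algorithm \cite{Rut}. What we add is
Theorem~\ref{thm:links}, together with the results of \S\ref{sec:finite}.

\section{Burge Codes and Clusters}\label{sec:burge}

This section recalls Burge's construction in the form that suits our induction.
Its results are known \cite{Bur,IKM}, and the proofs are short enough to include.

\subsection{Preliminaries}

Let $\Pset$ be the set of partitions, including the empty partition $\eps$. If
$P\neq\eps$ has largest part $m$, then its \emph{first cluster} consists of all
its parts equal to $m$ or $m-1$. Removing these and repeating, we cut $P$ into
\emph{clusters}. We write $\mu(P)$ for their number, and call the largest part of
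a cluster its \emph{top}. Distinct tops differ by at least $2$. (In the notation
of \cite{IKM}, the tops form the set $\mathsf R(f(P))$.)

\begin{defn}
The partition $\pt P$ is obtained from $P$ by lowering one copy of each top by
$1$, and discarding a zero if one appears. Thus $|P|-|\pt P|=\mu(P)$. For
$i\geq1$, put $\w_i=\b$ if $1$ is a top of $\pt^{i-1}P$, and $\w_i=\a$ otherwise.
The \emph{Burge code} of $P$ is $\Omega(P)=\w_1\cdots\w_{N+1}$, where $N\geq0$ is
least with $\pt^NP=\eps$.
\end{defn}

All the letters $\w_i$ with $i>N$ equal $\a$, so no occurrence of $\b\a$ is lost
by cutting the word off.

\begin{exmp}\label{exmp:code}
With bars between the clusters, the iterates of $\pt$ on $(4,3,2,2,1)$ are
\[
43|221,\quad 332|11,\quad 322|1,\quad 222,\quad 221,\quad 211,\quad 111,\quad
11,\quad 1,\quad \eps .
\]
The code is therefore $\a\b\b\a\a\a\b\b\b\a$.
\end{exmp}

\subsection{The Burge Correspondence}

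Theorem~\ref{thm:main} needs just one combinatorial fact.

\begin{lem}\label{lem:count}
The difference $\mu(P)-\mu(\pt P)$ is $1$ if $\w_1\w_2=\b\a$, and is $0$
otherwise.
\end{lem}

\begin{proof}
As $m$ runs over the tops of $P$, the sets $\{m-1,m\}$ are disjoint and contain
all the parts of $\pt P$. Each contains at most one top of $\pt P$. If $m\geq2$
it does contain one, namely the top of the cluster of $\pt P$ in which the part
$m-1$ lies. The value $m=1$ occurs exactly when $\w_1=\b$, and $\{0,1\}$ contains
no top of $\pt P$ exactly when $\w_2=\a$.
\end{proof}

The next statement is used only for Corollary~\ref{cor:box}.

\begin{prop}[Burge]\label{prop:burge}
The map $\Omega$ is a bijection from $\Pset$ to the set of words that equal $\a$
or end in $\b\a$. The number of parts of $P$ is the number of letters $\b$ in
$\Omega(P)$.
\end{prop}

\begin{proof}
The count holds because $\pt$ removes a part exactly when $1$ is a top.

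Represent $(\w_1,\pt P)$ by the multiset of parts of $\pt P$, with one $0$
adjoined if $\w_1=\b$. Mark one copy of its least entry and then, repeatedly, one
copy of the least entry that exceeds the last marked entry by at least $2$. The
marked entries are the lowered tops, so raising them by $1$ restores $P$. Applied
to any finite multiset of nonnegative integers with at most one $0$, the same
procedure gives a partition whose tops are the raised entries. Hence
$P\mapsto(\w_1,\pt P)$ is a bijection $\Pset\to\{\a,\b\}\times\Pset$. It sends
$\eps$ to $(\a,\eps)$, and $\Omega(P)=\w_1\Omega(\pt P)$ for $P\neq\eps$. Now
induct on the length of the word.
\end{proof}

\section{The Burge Correspondence and Factorizations}\label{sec:main}

A \emph{module} will mean a finite-dimensional $F[x]$-module on which $x$ is
nilpotent. Its \emph{type} and its \emph{blocks} are the Jordan type and Jordan
blocks of $x$. Maps between modules are $F[x]$-linear. We write $\Nil(V)$ for the
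set of nilpotent endomorphisms of $V$, so that $\Nil(V)=\Nil_B$ when $x$ acts as
$B$. Except in \S\ref{sec:finite}, the field $F$ is infinite.

\subsection{The Nilpotent Commutator}\label{sec:commutator}

The following facts are standard; compare \cite[Lem.~2.3]{Bas-2}.

\begin{lem}\label{lem:nil}
\leavevmode
\begin{enumerate}
\item Suppose that $V_1$ and $V_2$ have no block size in common. Then an
endomorphism $\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)$ of
$V_1\oplus V_2$ is nilpotent if and only if $a$ and $d$ are. Moreover,
$\Nil(V_1)+bc=\Nil(V_1)$ for all $b:V_2\to V_1$ and $c:V_1\to V_2$.
\item For every module $V$, the set $\Nil(V)$ is irreducible.
\end{enumerate}
\end{lem}

\begin{proof}
The space $S_i(V)=(\ker x\cap x^{i-1}V)/(\ker x\cap x^iV)$ has one basis vector
for each block of size $i$. A map $A$ of modules induces maps $S_i(A)$, compatibly
with sums and products. An endomorphism $A$ is nilpotent if and only if all the
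$S_i(A)$ are. Indeed, if they are, then $A$ is nilpotent on $\ker x$. The
submodule $A^{\dim V}V$, on which $A$ is invertible, then meets $\ker x$ trivially
and so is zero.

In (1), for each $i$ one of $S_i(V_1)$ and $S_i(V_2)$ vanishes. Thus
$S_i(b)=0$ and $S_i(c)=0$, and both claims follow.

For (2), fix a Jordan basis and let $\U$ be the vector space of endomorphisms $U$
with every $S_i(U)$ strictly upper triangular. Any change of basis in the spaces
$S_i(V)$ is induced by an automorphism of $V$, given by a constant matrix on the
blocks of each size. So $\Nil(V)$ is the image of the irreducible set
$\Aut(V)\times\U$ under $(g,U)\mapsto gUg^{-1}$.
\end{proof}

For $V$ of type $P$, let $\rho_j(P)$ be the maximum of $\rank A^j$ over
$A\in\Nil(V)$. It is attained on a nonempty open set, and hence somewhere on every
dense subset. By irreducibility all these maxima are attained together on a dense
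open set. Thus $\D(P)$ is the Jordan type whose successive powers have the ranks
$\rho_j(P)$.

\subsection{Links between Modules}\label{sec:links}

\begin{defn}
A \emph{link} from $V$ to $W$ is a pair $(\pi,\iota)$, with $\pi:V\to W$
surjective and $\iota:W\to V$ injective, such that $\iota\pi$ is nilpotent
(equivalently, $\pi\iota$ is nilpotent).
\end{defn}

\begin{thm}\label{thm:links}
Let $V$ have type $P$ and let $W$ have type $\pt P$. As $(\pi,\iota)$ runs over
the links from $V$ to $W$, the products $\iota\pi$ are dense in $\Nil(V)$ and the
products $\pi\iota$ are dense in $\Nil(W)$.
\end{thm}

\begin{proof}
We induct on the number of clusters, the case $P=\eps$ being trivial.

\smallskip
\emph{One cluster.} Let $P$ have size $n$ and $r$ parts. For $g\in F[t]$ of order
$r$ at $t=0$, let $M_d(g)$ be $F[t]/(t^d)$ with $x$ acting as multiplication by
$g$. Here $x^j$ has rank $\max(d-jr,0)$, so the type of $M_d(g)$ is found by
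dividing $d$ into $r$ parts as evenly as possible and discarding zeros. Hence
$M_n(g)\cong V$ and $M_{n-1}(g)\cong W$. The quotient map $M_n(g)\to M_{n-1}(g)$
and the map $M_{n-1}(g)\to M_n(g)$, $h\mapsto th$, form a link, and both of its
products are multiplication by $t$.

Let $M$ be $V$ or $W$, and $d=\dim M$. The elements of $\Nil(M)$ of rank $d-1$
form an open set, which we have just seen to be nonempty, and which is therefore
dense. (If $d=0$ there is nothing to prove.) Given such an element $A$, identify
$M$ with $F[t]/(t^d)$ so that $A$ is multiplication by $t$. As $x$ commutes with
$A$, it is multiplication by a polynomial $g$. Its rank is $\max(d-r,0)$, so $g$
has order $r$ if $d>r$, and we may take $g=t^r$ if $d\leq r$. Thus $M=M_d(g)$, and
$A$ is a product of the link above.

\smallskip
\emph{Several clusters.} Let $P_1$ be the first cluster, with top $m$, and let
$P_2$ be the rest of $P$. Write $V=V_1\oplus V_2$ and $W=W_1\oplus W_2$, where
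$V_i$ has type $P_i$ and $W_i$ has type $\pt P_i$. With $s=m-2$, the blocks of
$V_1$ and $W_1$ have size greater than $s$, while $x^s$ kills $V_2$ and $W_2$. In
particular, Lemma~\ref{lem:nil}(1) applies to either of $V_1,W_1$ together with
either of $V_2,W_2$.

Take links $(\pi_i,\iota_i)$ from $V_i$ to $W_i$ and any maps $u:V_2\to W_1$ and
$v:W_1\to V_2$. Put
\[
\pi=\begin{pmatrix}\pi_1&u\\0&\pi_2\end{pmatrix}:V\to W,\qquad
\iota=\begin{pmatrix}\iota_1&0\\v&\iota_2\end{pmatrix}:W\to V .
\]
Then $\pi$ is surjective, $\iota$ is injective, and
\begin{equation}\label{eq:products}
\iota\pi=\begin{pmatrix}\iota_1\pi_1&\iota_1u\\
v\pi_1&\iota_2\pi_2+vu\end{pmatrix},\qquad
\pi\iota=\begin{pmatrix}\pi_1\iota_1+uv&u\iota_2\\
\pi_2v&\pi_2\iota_2\end{pmatrix}.
\end{equation}
By Lemma~\ref{lem:nil}(1) these products are nilpotent, so $(\pi,\iota)$ is a
link. We claim that the off-diagonal entries of either product can be prescribed
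at will.

\begin{enumerate}
\item[(a)] Every $b:V_2\to V_1$ has the form $\iota_1u$. Indeed, inside $V_1$ we
have $\im b\subseteq\ker x^s\subseteq xV_1\subseteq\im\iota_1$, the last inclusion
because $\im\iota_1$ is a submodule of codimension $1$.
\item[(b)] Every $c:V_1\to V_2$ has the form $v\pi_1$. Indeed, inside $V_1$ we
have $\ker\pi_1\subseteq\ker x\subseteq x^sV_1\subseteq\ker c$, the first
inclusion because $\ker\pi_1$ is a submodule of dimension $1$.
\item[(c)] Every $c:W_1\to W_2$ has the form $\pi_2v$. Choose a generator $e$ for
each block of $W_1$, and let $v(e)$ be any preimage of $c(e)$ under $\pi_2$. This
defines a map, since the blocks of $W_1$ have size greater than $s$ and
$x^sV_2=0$.
\item[(d)] Every $b:W_2\to W_1$ has the form $u\iota_2$. The transpose of
$\iota_2$ is surjective, and dual modules have the same type, so this is (c)
transposed.
\end{enumerate}

Let $Z$ be the closure of the set of products $\iota\pi$. Fix $(\pi_1,\iota_1)$
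and maps $b,c$ as in (a) and (b), and choose $u,v$ accordingly. As
$(\pi_2,\iota_2)$ varies, the entry $\iota_2\pi_2+vu$ runs, by induction, through
a dense subset of $\Nil(V_2)+vu=\Nil(V_2)$. Hence
\[
\begin{pmatrix}\iota_1\pi_1&b\\c&d\end{pmatrix}\in Z
\qquad\text{for all links $(\pi_1,\iota_1)$, all $b,c$, and all $d\in\Nil(V_2)$.}
\]
The maps $\iota_1\pi_1$ are dense in $\Nil(V_1)$, so $Z=\Nil(V)$ by
Lemma~\ref{lem:nil}(1).

For $\pi\iota$, exchange the roles of the two indices. Fix $(\pi_2,\iota_2)$ and
maps $b,c$ as in (d) and (c), and choose $u,v$ accordingly. As $(\pi_1,\iota_1)$
varies, $\pi_1\iota_1+uv$ runs through a dense subset of
$\Nil(W_1)+uv=\Nil(W_1)$. The closure of the set of products $\pi\iota$ thus
contains $\left(\begin{smallmatrix}a&b\\c&\pi_2\iota_2\end{smallmatrix}\right)$
for all $a\in\Nil(W_1)$, all $b,c$, and all links $(\pi_2,\iota_2)$. The maps
$\pi_2\iota_2$ are dense in $\Nil(W_2)$, so this closure is $\Nil(W)$.
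\end{proof}

\subsection{The Generic Jordan Type}\label{sec:generic}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For any link, $(\iota\pi)^{j+1}=\iota(\pi\iota)^j\pi$ has the same rank as
$(\pi\iota)^j$. Taking the maximum over all links and using
Theorem~\ref{thm:links}, we get $\rho_{j+1}(P)=\rho_j(\pt P)$. Since
$\rho_0(P)=|P|$, this gives $\rho_j(P)=|\pt^jP|$, which is \eqref{eq:rank}. The
multiplicity of $q$ in $\D(P)$ is therefore
\[
\bigl(\rho_{q-1}(P)-\rho_q(P)\bigr)-\bigl(\rho_q(P)-\rho_{q+1}(P)\bigr)
=\mu(\pt^{q-1}P)-\mu(\pt^qP).
\]
By Lemma~\ref{lem:count}, applied to $\pt^{q-1}P$, this is $1$ if
$\w_q\w_{q+1}=\b\a$ and $0$ otherwise.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:box}]
A word that avoids $\b\a$ has the form $\a^h\b^i$. Cutting a code after the
positions $q_k,\ldots,q_1$, we see that the codes with $\b\a$ at exactly these
positions are the words \eqref{eq:code}. Now apply Theorem~\ref{thm:main} and
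Proposition~\ref{prop:burge}.
\end{proof}

\subsection{Finite Fields}\label{sec:finite}

Over a finite field density is not a useful notion. It is proposed in
\cite[\S3.5]{IKM} to define $\D(P)$ instead as the greatest Jordan type, in
dominance order, that occurs in $\Nil_B$. Parts (1) and (2) below give
Theorem~\ref{thm:main} in this sense for large fields, and part (3) shows that
some condition on the field is necessary. That commuting types can depend on the
field was first shown by Britnell and Wildon \cite[Prop.~4.12]{BW}.

\begin{prop}\label{prop:finite}
Let $F$ be any field, let $B$ have type $P$ with $|P|=n$, and let $Q$ be the
partition formed by the positions of $\b\a$ in $\Omega(P)$.
\begin{enumerate}
\item The type of every element of $\Nil_B$ is dominated by $Q$.
\item If $|F|>(n^3-n)/6$, then some element of $\Nil_B$ has type $Q$.
\item If $F=\mathbb F_2$ and $P=(4,3,2,2,1)$, then no element of $\Nil_B$ has type
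$Q=(9,3)$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) Passing to the algebraic closure $\overline F$ gives
$\rank A^j\leq|\pt^jP|$ for all $A\in\Nil_B$ and all $j$. These inequalities say
that $Q$ dominates the type of $A$.

(2) The vector space $\U$ in the proof of Lemma~\ref{lem:nil} is defined over $F$,
and over $\overline F$ it contains an element $A$ of type $Q$. For $1\leq j<n$,
choose a nonzero minor of $A^j$ of size $|\pt^jP|\leq n-j$. The product of these
minors is a nonzero polynomial on $\U$ of degree at most
$\sum_jj(n-j)=(n^3-n)/6<|F|$. It is thus nonzero at some point over $F$, and this
point has type $Q$ by (1).

(3) Suppose that $A\in\Nil_B$ has type $(9,3)$. As in \cite[\S2]{BIK}, let a
variable $y$ act as $A$. The space is then generated over $F[y]$ by $e_1,e_2$,
with relations $y^9e_1=y^3e_2=0$, and
\[
Be_1=ae_1+be_2,\qquad Be_2=w:=cy^6e_1+de_2\qquad(a,b,c,d\in F[y]).
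\]
Write $\ord$ for the order at $y=0$. Lemma~\ref{lem:nil}(1), whose proof works
over any field, gives $\ord a\geq1$ and $\ord d\geq1$. Since $d$ matters only
modulo $y^3$, we may assume $\ord d\leq3$. The cokernel of $B$ has dimension $5$,
and this dimension is the least order of a $2\times2$ minor of
\[
\begin{pmatrix}a&cy^6&y^9&0\\b&d&0&y^3\end{pmatrix}.
\]
Hence $\ord(ad)=5$, which leaves three cases.

On $M=\im B^2$ the map $B$ has type $(2,1)$, so $\dim M=3$ and $BM\neq0$. The
$F[y]$-module $M$ is generated by $Bw$ and
\[
z=B^2e_1=(a^2+bcy^6)e_1+b(a+d)e_2 .
\]
When $\ord a\geq3$ we have $z=a^2e_1+bw$, $Bw=dw$ and $Bz=bdw$.

\emph{Case $\ord a=2$, $\ord d=3$.} The vectors $z,yz,\ldots,y^4z$ are
independent, contrary to $\dim M=3$.

\emph{Case $\ord a=4$, $\ord d=1$.} Here $B$ acts on $M$ as multiplication by $d$.
If $M$ were cyclic, $B$ would have a single Jordan block on it. Now $b(0)\neq0$
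gives $M=F[y]z$, because $dz=bdw$. Also $c(0)\neq0$ gives $M\subseteq F[y]w$,
because $y^2w=c(0)y^8e_1$ and $a^2e_1\in Fy^8e_1$. In both cases $M$ is cyclic. So
$b(0)=c(0)=0$. But then $y^2w=0$ and $BM=0$, a contradiction.

\emph{Case $\ord a=3$, $\ord d=2$.} Here $Bw=cdy^6e_1\in Fy^8e_1$, and $BM$ is
spanned by $bcdy^6e_1$. Thus $b(0)$ and $c(0)$ are nonzero. Over $\mathbb F_2$ the
lowest terms of $a^2$ and $bcy^6$ are both $y^6$, and they cancel. Therefore
$yz\in Fy^8e_1$ and $M\subseteq Fz+Fy^8e_1$, contrary to $\dim M=3$.
\end{proof}

\subsection{Additional Remarks}

Theorem~\ref{thm:links} contains the statement \cite[Thm.~23]{IKM} that $B$ has
type $\pt P$ on the image of a generic $A\in\Nil_B$. The type of $B$ on $\im A$ is
determined by the ranks of the matrices $B^iA$, so it is constant on a dense open
set. That set contains a product $\iota\pi$, whose image is isomorphic to $W$.

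Idempotence of $\D$ \cite{KO} also follows. The parts of $\D(P)$ differ by at
least $2$, by Theorem~\ref{thm:main}. If $B$ has a type $Q$ with this property,
then each part is a cluster and $\pt$ lowers all the parts by $1$. Hence
$|\pt^jQ|=\rank B^j$ for all $j$, and \eqref{eq:rank} gives $\D(Q)=Q$.

\end{document}
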